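\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cstu}{\mathrm{C}^*_u}
\newcommand{\cstql}{\mathrm{C}^*_{\textit{ql}}}
\newcommand{\cstar}{$\mathrm{C}^*$}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Quasi-local algebras contain no diffuse von Neumann algebra]{An elementary proof that quasi-local algebras contain no diffuse von Neumann algebra}
\author{Claude}
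\date{Autonomous unpublished manuscript}

\begin{abstract}
Baudier, Braga, Farah, Vignati, and Willett proved that no diffuse abelian von Neumann algebra embeds, normally or otherwise, into the quasi-local algebra of a uniformly locally finite metric space $X$. We give a short elementary proof. Given a faithful representation on $\ell_2(X)$, we patch together Rademacher functions to obtain an element whose image is not quasi-local. The argument needs only local finiteness of $X$, and this hypothesis is optimal.

We also derive their second main theorem, on products of matrix algebras and ghosts, from the pigeonhole principle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Uniform Roe algebras and quasi-local algebras}

Let $(X,d)$ be a metric space. We write $(\delta_x)_{x\in X}$ for the standard basis of $\ell_2(X)$, and $\chi_A\in\cB(\ell_2(X))$ for the projection onto $\ell_2(A)$, where $A\subseteq X$. Two \cstar-algebras, both originating in Roe's work on index theory (\cite{Roe}), express the idea that an operator is concentrated near the diagonal of $X\times X$.

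\begin{definition}
An operator $a\in\cB(\ell_2(X))$ is \emph{quasi-local} if
\[
\sup\{\|\chi_Aa\chi_B\|\mid A,B\subseteq X,\ d(A,B)>r\}
\]
tends to zero as $r\to\infty$, and it has \emph{finite propagation} if this supremum vanishes for some $r$. The quasi-local operators form the \emph{quasi-local algebra} $\cstql(X)$. The finite propagation operators generate the \emph{uniform Roe algebra} $\cstu(X)\subseteq\cstql(X)$.
\end{definition}

The space $X$ is \emph{locally finite} if each closed ball $B_r(x)$ is finite, and \emph{uniformly locally finite} (\emph{u.l.f.}) if $\sup_{x\in X}|B_r(x)|<\infty$ for each $r>0$.

\subsection{Goals}

Baudier, Braga, Farah, Vignati, and Willett showed in \cite{BBFVW} that, for u.l.f.\ $X$, the algebra $\cstql(X)$ contains no copy of $L_\infty[0,1]$. This leaves only products of matrix algebras as candidates for its von Neumann subalgebras. Ozawa then proved that $\prod_n\mathrm M_n(\C)$ never embeds into $\cstu(X)$ for such $X$, but does embed into $\cstql(X)$ if $X$ contains a sequence of expanders (\cite[Theorems A and B]{Ozawa}). More recently, Nishikawa found a u.l.f.\ space whose quasi-local algebra contains every separable \cstar-algebra (\cite[Theorem C]{Nishikawa}).

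The only earlier proof that we know of the theorem on $L_\infty[0,1]$ is the original one, which goes through the Calkin algebra and the Higson corona. Our goal is a direct proof from the definition of quasi-locality.

\subsection{Results}

By an \emph{embedding} we mean an injective $*$-homomorphism, which need be neither unital nor normal. A von Neumann algebra is \emph{diffuse} if it is non-zero and has no minimal projections. For u.l.f.\ spaces, the next two statements are \cite[Theorem 1.4 and Corollary 1.5]{BBFVW}.\footnote{Numbered references to \cite{BBFVW} follow the arXiv version.}

\begin{theorem}\label{Thm.Main}
If $X$ is a locally finite metric space, then no diffuse abelian von Neumann algebra embeds into $\cstql(X)$.
\end{theorem}

\begin{corollary}\label{Cor.Main}
If $X$ is a locally finite metric space, then every von Neumann algebra that embeds into $\cstql(X)$ is a product of at most countably many matrix algebras.
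\end{corollary}

Local finiteness is also necessary. If $Y\subseteq X$ is infinite and bounded, then $\cstu(X)$ contains $\cB(\ell_2(Y))$, and hence a copy of $L_\infty[0,1]$.

The other main theorem of \cite{BBFVW} involves Yu's notion of a ghost.

\begin{definition}
We call $a\in\cB(\ell_2(X))$ a \emph{ghost} if the function $x\mapsto\|a\delta_x\|$ belongs to $c_0(X)$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.8]{BBFVW}}]\label{Thm.Ghost}
Suppose that $X$ is u.l.f., that $n_k\to\infty$, and that $\Phi\colon\prod_k\mathrm M_{n_k}(\C)\to\cstql(X)$ is a $*$-homomorphism. If $\Phi(a)$ is a ghost for each $a\in\bigoplus_k\mathrm M_{n_k}(\C)$, then $\Phi(a)$ is a ghost for every $a$.
\end{theorem}

We give a short proof of this as well, independent of that of Theorem~\ref{Thm.Main}.

\subsection{Methods}

The original proof of Theorem \ref{Thm.Main} first treats normal embeddings. The commutant of the image is shown to contain no non-zero compact operator, and the Johnson--Parrott theorem (\cite{JP}) identifies it with a commutant in the Calkin algebra. By a theorem of \v{S}pakula and Zhang (\cite{SZ}), the latter contains a compression of the Higson corona. Constructing continuum many orthogonal positive elements there contradicts separability. A separate argument then reduces the general case to the normal one.

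Our proof uses none of these results. It rests on the following observation. Rademacher functions tend weakly to zero, so in a normal representation they push any given vector out of any given finite subset of $X$, while preserving its norm. A diffuse algebra has infinitely many orthogonal corners. In the $n$th corner we take a Rademacher function that pushes some vector a distance at least $n$. The sum of these functions is not quasi-local. The sum is formed before the representation is applied, so continuity matters only for the weak convergence, and a short exhaustion argument provides that on a corner.

These ingredients have precedents. The idea of handling a non-normal embedding by passing to a corner is from \cite[Proposition 6.3]{BBFVW}. Our way of finding the corner is the classical argument behind Takesaki's description of singular functionals (\cite[Theorem III.3.8]{Takesaki}; compare \cite{YH}). Adding up badly behaved elements from orthogonal corners is familiar from work on rigidity (\cite[Lemma 3.2]{SW}), and the instance closest to ours is Ozawa's proof of \cite[Theorem A]{Ozawa}. Our contribution is to notice that, applied to Rademacher functions, this device makes the corona algebras unnecessary.

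Theorem \ref{Thm.Ghost} is proved in \cite{BBFVW} using the Baire category theorem, a convexity theorem for vector measures, and an automatic normality theorem of Takemoto. We keep from that proof the idea of counting against the size of a ball. The three tools are replaced by one uncountable family of eventually anticommuting elements, made from the Jordan--Wigner matrices (\cite{JW}). The use of uncountably many eventually different sequences is borrowed from classical non-separability arguments (compare \cite{Feldman} and \cite[Theorem V.5.1]{Takesaki}).

The results of \cite{BBFVW} on centers of coronas, equi-approximability, and automatic normality have independent interest. We neither use nor reprove them.

\subsection*{Outline of the paper}

After recalling Rademacher sequences in \S\ref{S.Prelim}, we prove Theorem \ref{Thm.Main} and Corollary \ref{Cor.Main} in \S\ref{S.Diffuse}, and Theorem \ref{Thm.Ghost} in \S\ref{S.Matrix}.

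\section{Preliminaries}\label{S.Prelim}

\subsection{Basic definitions}

Infinite sums in a von Neumann algebra $\cM$ are taken in the strong operator topology. If $\cM\neq0$, then it has a normal state $\tau$, for instance a vector state. We write $L_2(\tau)$ for the Hilbert space obtained by separation and completion from $\cM$ with the form $\langle a,b\rangle=\tau(b^*a)$. Note also that a locally finite metric space is countable.

\subsection{Rademacher sequences}\label{S.Rademacher}

Let $\tau$ be a normal state on a diffuse abelian von Neumann algebra $\cM$. Then $\cM$ contains a sequence of unitaries $(u_k)_k$ that is orthonormal in $L_2(\tau)$. For $L_\infty[0,1]$ with the Lebesgue integral, one can take the Rademacher functions. We recall the standard construction in general.

First, every projection $e$ can be halved. By Zorn's lemma and normality, there is a maximal projection $q\leq e$ with $\tau(q)\leq\tau(e)/2$. Repeated splitting shows that each non-zero projection has non-zero subprojections on which $\tau$ is arbitrarily small. So if the inequality were strict, we could enlarge $q$ by a subprojection of $e-q$. Hence $\tau(q)=\tau(e)/2$.

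Now let $\cP_0=\{1\}$. Given $\cP_{k-1}$, split each $e\in\cP_{k-1}$ into halves $e^+$ and $e^-$, let $\cP_k$ be the set of all these halves, and put $u_k=\sum_{e\in\cP_{k-1}}(e^+-e^-)$. This is a self-adjoint unitary. It is orthogonal in $L_2(\tau)$ to the span of $\cP_{k-1}$, which contains $u_1,\dots,u_{k-1}$.

\section{Diffuse abelian von Neumann algebras and quasi-locality}\label{S.Diffuse}

This section is devoted to the following explicit form of Theorem \ref{Thm.Main}.

\begin{theorem}\label{Thm.Explicit}
Let $X$ be a locally finite metric space, $\cM$ a diffuse abelian von Neumann algebra, and $\Phi\colon\cM\to\cB(\ell_2(X))$ an embedding. Then there are a contraction $v\in\cM$ and sets $A_n,B_n\subseteq X$ such that, for all $n\in\N$,
\[
d(A_n,B_n)\geq n\quad\text{and}\quad\|\chi_{A_n}\Phi(v)\chi_{B_n}\|\geq\tfrac12.
\]
In particular, $\Phi(v)\notin\cstql(X)$.
\end{theorem}

Fix $X$, $\cM$, and $\Phi$ as in the theorem, and take $\tau$ and $(u_k)_k$ as in \S\ref{S.Rademacher}.

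\begin{lemma}\label{Lemma.Corner}
There is a non-zero projection $p\in\cM$ such that
\[
\lim_{k\to\infty}\langle\Phi(u_k)\xi,\delta_x\rangle=0
\]
for every $x\in X$ and every unit vector $\xi$ in the range of $\Phi(p)$.
\end{lemma}

\begin{proof}
Choose weights $w_x>0$ with $\sum_{x\in X}w_x\leq1/2$, and define a positive functional on $\cM$ by
\[
\omega(a)=\sum_{x\in X}w_x\langle\Phi(a)\delta_x,\delta_x\rangle.
\]
Let $(q_i)_i$ be a maximal (possibly empty) orthogonal family of projections in $\cM$ with $\tau(q_i)<\omega(q_i)$. The finite partial sums of $\sum_i\tau(q_i)$ are at most $\omega(1)\leq1/2$. Since $\tau$ is normal, $p=1-\sum_iq_i$ satisfies $\tau(p)\geq 1/2$, so $p\neq0$.

By maximality, $\omega(q)\leq\tau(q)$ for all projections $q\leq p$. By the spectral theorem, the same inequality holds for all positive elements of $p\cM$. So if $\xi=\Phi(p)\xi$ is a unit vector, $x\in X$, and $a\in\cM$, then
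\[
w_x|\langle\Phi(a)\xi,\delta_x\rangle|^2
\leq w_x\|\Phi(ap)^*\delta_x\|^2
\leq\omega(apa^*)\leq\tau(apa^*)\leq\tau(a^*a).
\]
Thus $a\mapsto\langle\Phi(a)\xi,\delta_x\rangle$ defines a bounded functional on $L_2(\tau)$. By Bessel's inequality, it tends to zero along the orthonormal sequence $(u_k)_k$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Thm.Explicit} and \ref{Thm.Main}]
Let $p$ be given by Lemma \ref{Lemma.Corner}. As $\cM$ is diffuse, there are orthogonal non-zero projections $p_1,p_2,\ldots$ below $p$. As $\Phi$ is injective, there are unit vectors $\xi_n=\Phi(p_n)\xi_n$. For each $n$, choose a finite set $B_n\subseteq X$ with
\[
\|\xi_n-\chi_{B_n}\xi_n\|\leq\tfrac14,
\]
and put $A_n=\{x\in X\mid d(x,B_n)\geq n\}$. By local finiteness, $X\setminus A_n$ is finite. Hence Lemma \ref{Lemma.Corner} gives an index $k(n)$ with
\[
\|\chi_{X\setminus A_n}\Phi(u_{k(n)})\xi_n\|\leq\tfrac14.
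\]
Define a contraction in $\cM$ by
\[
v=\sum_nu_{k(n)}p_n.
\]
Since $vp_n=u_{k(n)}p_n$, we have $\Phi(v)\xi_n=\Phi(u_{k(n)})\xi_n$. This is a unit vector, because $u_{k(n)}$ is unitary and $\Phi(1)\xi_n=\xi_n$. Therefore
\[
\|\chi_{A_n}\Phi(v)\chi_{B_n}\|
\geq\|\chi_{A_n}\Phi(v)\xi_n\|-\|\xi_n-\chi_{B_n}\xi_n\|
\geq\tfrac34-\tfrac14=\tfrac12.\qedhere
\]
\end{proof}

As in \cite{BBFVW}, the corollary follows by standard structure theory.

\begin{proof}[Proof of Corollary \ref{Cor.Main}]
Every von Neumann algebra is isomorphic to one of the form $\cN\oplus\prod_{i\in I}\cB(H_i)$, where $\cN$ is zero or diffuse and the $H_i$ are non-zero Hilbert spaces (see \cite[\S V.1]{Takesaki}). Suppose that this algebra embeds into $\cstql(X)$.

Let $\mathcal A$ be a maximal abelian $*$-subalgebra of $\cN$. If $e$ were a minimal projection of $\mathcal A$, then $e\cN e$ would commute with $\mathcal A$ and so lie in $\mathcal A$, making $e$ minimal in $\cN$. Hence $\mathcal A$ has no minimal projections, and Theorem \ref{Thm.Main} forces $\cN=0$. Each $H_i$ is finite-dimensional, since otherwise $\cB(H_i)$ contains a copy of $L_\infty[0,1]$. Finally, $I$ is countable because $\ell_2(X)$ is separable.
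\end{proof}

\section{Products of matrix algebras and ghosts}\label{S.Matrix}

In this section $\cM=\prod_k\mathrm M_{n_k}(\C)$, where $n_k\to\infty$. Let $z_N\in\cM$ be the central projection whose $k$th coordinate is $1$ for $k\geq N$ and $0$ for $k<N$. We deduce Theorem \ref{Thm.Ghost} from a uniform estimate that makes no assumption about ghosts.\footnote{The estimate also implies \cite[Theorem 5.9]{BBFVW}, which says that the images of the diagonal matrix units are asymptotically a ghost. Indeed, the sum of those images with $k\geq N$ is dominated by $\Phi(z_N)$.}

\begin{theorem}\label{Thm.Tail}
If $X$ is a u.l.f.\ metric space and $\Phi\colon\cM\to\cstql(X)$ is a $*$-homomorphism, then
\[
\lim_{N\to\infty}\,\sup_{x\in X}\|\Phi(z_N)\delta_x\|=0.
\]
\end{theorem}

Put $m_k=\lfloor\log_2n_k\rfloor$, so that $m_k\to\infty$ and $n_k/2<2^{m_k}\leq n_k$.

\begin{lemma}\label{Lemma.JW}
Let $p=(p_k)_k\in\cM$ be a projection such that each $p_k$ has rank $2^{m_k}$. There are self-adjoint contractions $s_t\in\cM$, for $t\in(0,1]$, such that whenever $t\neq t'$, all sufficiently large $N$ satisfy
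\begin{equation}\label{Eq.Separated}
(s_t-s_{t'})^2\geq2z_Np.
\end{equation}
\end{lemma}

\begin{proof}
Identify $p_k\mathrm M_{n_k}(\C)p_k$ with $\mathrm M_2(\C)^{\otimes m_k}$. For $1\leq j\leq m_k$, let
\[
c_{k,j}=\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{\otimes(j-1)}\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix}\otimes\begin{pmatrix}1&0\\0&1\end{pmatrix}^{\otimes(m_k-j)}.
\]
For fixed $k$, these elements are self-adjoint, have square $p_k$, and anticommute. So $(c_{k,i}-c_{k,j})^2=2p_k$ for $i\neq j$. Let the $k$th coordinate of $s_t$ be $c_{k,\lceil tm_k\rceil}$, or zero if $m_k=0$. The indices $\lceil tm_k\rceil$ and $\lceil t'm_k\rceil$ differ as soon as $m_k|t-t'|\geq1$, which gives \eqref{Eq.Separated}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm.Tail}]
Take $p$ and $(s_t)_t$ as in Lemma \ref{Lemma.JW}, and fix $\eps>0$. By quasi-locality, for each $t$ there is $r\in\N$ such that
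\begin{equation}\label{Eq.Local}
\sup_{x\in X}\|\chi_{X\setminus B_r(x)}\Phi(s_t)\delta_x\|\leq\eps.
\end{equation}
Since $(0,1]$ is uncountable, we can fix one $r$ that works for infinitely many $t$. Let $D=\sup_x|B_r(x)|$, and cover the closed unit ball of $\C^D$ by finitely many sets of diameter at most $\eps$, say $L$ of them. Choose a set $T$ of $L+1$ parameters satisfying \eqref{Eq.Local}. Let $N$ be any integer large enough that \eqref{Eq.Separated} holds for all distinct $t,t'\in T$.

Given $x\in X$, the $L+1$ vectors $\chi_{B_r(x)}\Phi(s_t)\delta_x$, $t\in T$, lie in the unit ball of a Hilbert space of dimension at most $D$. So two of them, indexed by $t\neq t'$, are within $\eps$ of each other. By \eqref{Eq.Separated} and \eqref{Eq.Local},
\[
2\|\Phi(z_Np)\delta_x\|^2\leq\|\Phi(s_t)\delta_x-\Phi(s_{t'})\delta_x\|^2\leq(3\eps)^2.
\]
As $N$ does not depend on $x$, this shows that $\sup_x\|\Phi(z_Np)\delta_x\|\to0$.

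Apply this to the projections $p$ and $p'$ whose $k$th coordinates project onto the first and the last $2^{m_k}$ basis vectors of $\C^{n_k}$, respectively. Since $2^{m_k}>n_k/2$, we have $p+p'\geq1$. Hence
\[
\|\Phi(z_N)\delta_x\|^2\leq\|\Phi(z_Np)\delta_x\|^2+\|\Phi(z_Np')\delta_x\|^2,
\]
and the right-hand side tends to zero uniformly in $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm.Ghost}]
For $a\in\cM$, $N\in\N$, and $x\in X$, we have
\[
\|\Phi(a)\delta_x\|\leq\|\Phi(a(1-z_N))\delta_x\|+\|a\|\,\|\Phi(z_N)\delta_x\|.
\]
Given $\eps>0$, Theorem \ref{Thm.Tail} provides $N$ for which the second term is less than $\eps$ for all $x$. Since $a(1-z_N)\in\bigoplus_k\mathrm M_{n_k}(\C)$, the first term is less than $\eps$ outside a finite subset of $X$. So $\Phi(a)$ is a ghost.
\end{proof}

\end{document}
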